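\documentclass[reqno,11pt]{amsart}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage{amssymb,mathtools,enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rn}{\mathbb{R}^n}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Sn}{\mathbb{S}^{n-1}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}

\title[Nonlocal variation]{Nonlocal variation: De Giorgi's structure theorem and failure of the product rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

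\begin{document}

\begin{abstract}
We study sets whose indicator function has a measure as its nonlocal gradient, for the Riesz fractional gradient and for a general class of radial kernels. We prove that the blow-up at every point of the reduced boundary is unique, and that it is a half-space unless the set has density $0$ or $1$ there. The points with a half-space blow-up form a countably rectifiable set, and a continuous nonlocal normal forces a $C^1$ boundary. This settles the blow-up and structure problems posed by Comi and Stefani in 2019. We also answer their question on the Leibniz rule: bounded functions of bounded fractional variation do not form an algebra, and the only continuous maps acting on them by composition are affine.
\end{abstract}

\maketitle

\section{Introduction}

Variational models of interfaces rely on a weak notion of boundary. The classical one asks that the gradient of the indicator function $\one_E$ be a measure. Its usefulness comes from De Giorgi's structure theorem \cite{DG}, which recovers geometry from this analytic condition: at each point of the reduced boundary the set blows up to a half-space, and these points form a rectifiable set. In models with long-range interactions the gradient is replaced by an integral operator, and one would like to know how much of this geometry remains.

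The basic example is the \emph{Riesz fractional gradient} of order $\alpha\in(0,1)$, studied by Shieh \& Spector \cite{SS}. Up to a constant factor, it is
\begin{equation}\label{eq:Riesz}
 D^\alpha u(x)=\int_{\Rn}\frac{u(y)-u(x)}{|y-x|^{n+\alpha}}\frac{y-x}{|y-x|}\,dy .
\end{equation}
Comi \& Stefani \cite{CS19} introduced the space $BV^\alpha(\Rn)$ of integrable functions for which $D^\alpha u$ is a finite measure. When $D^\alpha\one_E$ is a Radon measure, they defined the \emph{fractional reduced boundary} $\F^\alpha E$ as the set of points of its support at which
\[
 \nu_E(x)=\lim_{r\downarrow0}\frac{D^\alpha\one_E(B_r(x))}{|D^\alpha\one_E|(B_r(x))}
\]
exists and is a unit vector. They proved that, at such points, the sets $(E-x)/r$ converge along subsequences to sets with constant fractional normal. They then posed the problems of characterizing these limits, deciding whether they are unique, and proving a structure theorem for $\F^\alpha E$; see \cite[Sect.\ 1.4]{CS19}.

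The progress known to us is as follows. In \cite[Th.\ 1.7]{CS24} it is shown that every blow-up is, after a rotation, a product $\R^{n-1}\times M$, and that a non-trivial $M\subset\R$ is a half-line \emph{if it has finite classical perimeter}. Stefani \cite{Ste} obtains half-spaces at almost every point under a similar finite perimeter assumption on a tangent set. Rectifiability is known for the set of points at which the blow-up is \emph{assumed} to be unique and non-trivial \cite[Th.\ 1.12]{CS24}. The obstacle is already present on the line. The inequality $D^\alpha u\geq0$ does not make $u$ increasing, and a set with $D^\alpha\one_M\geq0$ could a priori be a fractal without a single isolated boundary point.

Our approach starts from an idea of Bellido, Mora-Corral \& Sch\"onberger \cite{BMS}. They write the gradient
\begin{equation}\label{eq:rho}
 D_\rho u(x)=\int_{\Rn}\frac{u(y)-u(x)}{|y-x|}\frac{y-x}{|y-x|}\,\rho(y-x)\,dy
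\end{equation}
of a radial kernel $\rho$ as $\nabla(Q_\rho*u)$, and observe that monotonicity of the profile $f(t)=t^{n-2}\overline\rho(t)$ leads to positivity of $\widehat Q_\rho$, with a lower bound at infinity. This allows them to invert $D_\rho$ through a fundamental theorem of calculus and to prove Poincar\'e inequalities and embeddings. The argument does not use homogeneity, so we work with general kernels too. The perimeters associated with \eqref{eq:rho} were introduced in \cite{CDIS}.
\smallskip

We now describe the results. The first is a rigidity statement (Theorem \ref{th:rigidity}): if $\nu$ is a unit vector and $\mu$ a non-negative measure, then
\begin{equation}\label{eq:introrigid}
 D_\rho\one_F=\nu\mu\quad\Longrightarrow\quad F=\{y: y\cdot\nu+c>0\}\ \text{ for some } c\in[-\infty,\infty].
\end{equation}
It leads to our main result, Theorem \ref{th:structure}. At \emph{every} point $x$ of the reduced boundary at which $E$ does not have density $0$ or $1$,
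\[
 \frac{E-x}{r}\longrightarrow\{y: y\cdot\nu_E(x)>0\}\quad\text{as } r\downarrow0,
\]
and the set of these points is covered by countably many Lipschitz graphs. The theorem also identifies the density of $|D_\rho\one_E|$ on the whole reduced boundary. Points of density $0$ or $1$ cannot be ruled out, because the fractional reduced boundary of a half-space is all of $\Rn$. To our knowledge, the description of the blow-ups is new even for \eqref{eq:Riesz} and for sets with $\one_E\in W^{\alpha,1}(\Rn)$. In Theorem \ref{th:regularity} we add the regularity criterion that accompanies the classical theorem: the boundary is Lipschitz where $\nu_E$ oscillates little, and $C^1$ where $\nu_E$ is continuous.

The classical calculus rules, in contrast, do not survive. Comi \& Stefani asked whether the product of two bounded $BV^\alpha$ functions has locally finite fractional variation, noting that this is unknown even when both fractional gradients are integrable; see \cite[Rem.\ 4.6]{CS22}, and \cite[Th.\ 1.3]{CS24} with the comment following it. They also found, for $n=1$, a function $u\in BV^\alpha(\R)$ with $|u|\notin BV^\alpha(\R)$ \cite{CS23}. We prove in Theorem \ref{th:product} that, in every dimension and for every continuous non-affine $\Phi:\R\to\R$, there is $u\in C_c(\Rn)$ such that
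\[
 D^\alpha u\in L^1(\Rn,\Rn)\qquad\text{and}\qquad D^\alpha(\Phi\circ u)\ \text{is not a Radon measure}.
\]
The choice $\Phi(t)=t^2$ answers the question in the negative. A similar phenomenon is known for higher-order Sobolev spaces \cite{Dah}.

The proof of \eqref{eq:introrigid} uses the monotonicity of $f$ three times. The positivity of $\widehat Q_\rho$ makes $F$ one-dimensional, as was shown for \eqref{eq:Riesz} in \cite{CS24}. Next, $D_\rho$ acts on a primitive $W$ of $\one_F$ as an operator with a strong maximum principle. If $W$ is not convex, it is locally touched from above by a line of slope $p\in(0,1)$, and a blow-up at the contact point must equal that line. Finally, the lower bound for $\widehat Q_\rho$ makes the derivatives converge strongly in this blow-up. Their limit takes only the values $0$ and $1$, a contradiction. For Theorem \ref{th:product} we use the fundamental theorem of calculus to prescribe a gradient of Cantor type. The construction is guided by the theory of signed Riesz capacities \cite{MPV}, where the size of the potential is governed by the sum of the \emph{squares} of the densities of a measure. We show that the nonlinear error is governed by the sum of the densities themselves.

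We do not need the smoothness condition (H2) of \cite{BMS}. Thus, the structure theorem covers all kernels satisfying their hypotheses (H0)--(H4), including logarithmic and variable-order ones, as well as sharply truncated kernels such as $\one_{B_\delta}(x)|x|^{1-n-\alpha}$.

The article is organized as follows. Section \ref{se:first} contains the estimates for the Fourier multiplier and the compactness result. Section \ref{se:rigidity} proves \eqref{eq:introrigid}, and Section \ref{se:structure} the structure and regularity theorems. Products and compositions are treated in Section \ref{se:product}.

\section*{Notation}

The dimension $n\geq1$ is fixed. Balls $B_r(x)$ are open, and $B_r=B_r(0)$. We write $d\theta$ for the surface measure on $\Sn$ (the counting measure if $n=1$) and $\Sn_+=\{\theta\in\Sn:\theta_1>0\}$. Monotonicity is understood in the wide sense. The Fourier transform is $\widehat u(\xi)=\int u(x)e^{-ix\cdot\xi}\,dx$. The total variation of a distribution $T$ in an open set $O$ is $|T|(O)\in[0,\infty]$. It is lower semicontinuous under distributional convergence.

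The sets $E$, $F$ under study are measurable and identified up to null sets. Their convergence means $L^1_{\rm loc}$ convergence of the indicator functions. We put
\[
 E_{x,r}=\frac{E-x}{r},\qquad H_\nu^c=\{y:y\cdot\nu+c>0\},\qquad H_\nu=H_\nu^0 ,
\]
for $\nu\in\Sn$ and $c\in[-\infty,\infty]$. The set $\partial^*E$ consists of the points at which $E$ has neither density $0$ nor density $1$. The set $\partial E$ consists of the points $x$ with $0<|E\cap B_r(x)|<|B_r|$ for all $r>0$.

We index gradients by the profile $f(t)=t^{n-2}\overline\rho(t)$, where $\rho(x)=\overline\rho(|x|)$. A profile is \emph{admissible} if:
\begin{enumerate}[label=(A\arabic*)]
\item\label{A1} $f:(0,\infty)\to[0,\infty)$ is decreasing and $\int_1^\infty f\,dt<\infty$;
\item\label{A2} there are $\eps>0$, $\Lambda\geq1$ and $0<\sigma\leq\gamma<1$ such that $f(\eps)>0$ and
\[
 \frac1\Lambda\Big(\frac ts\Big)^{1+\sigma}\leq\frac{f(s)}{f(t)}\leq\Lambda\Big(\frac ts\Big)^{1+\gamma},\qquad 0<s\leq t\leq\eps .
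\]
\end{enumerate}
These conditions follow from (H0), (H1), (H3) and (H4) of \cite{BMS}. The gradient \eqref{eq:Riesz} has profile $t^{-1-\alpha}$. We also set
\[
 \|f\|_*=\int_0^\infty\min\{1,t\}|f(t)|\,dt,\qquad f_r(t)=\frac{f(rt)}{f(r)},\qquad h(r)=r^{n+1}f(r)\qquad(0<r\leq\eps).
\]

\section{First properties of $D_f$}\label{se:first}

In this section we define the nonlocal gradient of a bounded function and prove a compactness result that is uniform under rescaling. Throughout, $f$ is admissible, so $\|f\|_*<\infty$.

\subsection{Definition and scaling}

In polar coordinates, \eqref{eq:rho} reads
\begin{equation}\label{eq:G}
 \G_f\phi(x)=\int_0^\infty\int_{\Sn}\big(\phi(x+t\theta)-\phi(x)\big)\theta\,d\theta\,f(t)\,dt .
\end{equation}
Since $\|\phi(\cdot+t\theta)-\phi\|_{L^1}\leq2\min\{1,t\}\|\phi\|_{W^{1,1}}$, we have
\begin{equation}\label{eq:L1}
 \|\G_f\phi\|_{L^1}\leq C_n\|f\|_*\|\phi\|_{W^{1,1}},
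\end{equation}
and the same bound holds for differences of profiles.

\begin{definition}
For $u\in L^\infty(\Rn)$, the $\Rn$-valued distribution $D_fu$ is given by
\[
 \langle D_fu,\phi\rangle=-\int_{\Rn}u\,\G_f\phi\,dx,\qquad\phi\in C_c^\infty(\Rn).
\]
\end{definition}

The operator $D_f$ annihilates constants and is covariant under rigid motions. By Fubini's theorem,
\begin{equation}\label{eq:conv}
 (D_fu)*\phi=u*\G_f\phi=\G_f(u*\phi),\qquad\phi\in C_c^\infty(\Rn),
\end{equation}
and $D_fu=\G_fu$ on every open set where $x\mapsto\int_0^\infty\int_{\Sn}|u(x+t\theta)-u(x)|\,d\theta\,f(t)\,dt$ is locally integrable. A change of variables gives, wherever $D_f\one_E$ is a measure,
\begin{equation}\label{eq:scaling}
 D_{f_r}\one_{E_{x,r}}(A)=\frac{D_f\one_E(x+rA)}{h(r)} .
\end{equation}
We also need the Leibniz rule with a smooth factor (cf.\ \cite[Lemma 3.8]{BMS}). For $\chi\in C_c^\infty(\Rn)$,
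\begin{equation}\label{eq:Leibniz}
 D_f(\chi u)=\chi D_fu+K,\qquad\|K\|_{L^1}\leq C_n\|f\|_*\|\chi\|_{W^{1,1}}\|u\|_{L^\infty}.
\end{equation}
Indeed, the substitution $(x,\theta)\mapsto(x+t\theta,-\theta)$ shows that $\int u\,[\G_f(\chi\phi)-\chi\G_f\phi]\,dx=\int K\phi\,dx$ with
\[
 K(x)=\int_0^\infty\int_{\Sn}\big(\chi(x+t\theta)-\chi(x)\big)u(x+t\theta)\,\theta\,d\theta\,f(t)\,dt .
\]

A blow-up changes the profile, but does not take it out of the admissible class.

\begin{lemma}\label{le:profiles}
We have $\sup_{0<r\leq\eps}\|f_r\|_*<\infty$. Every sequence $r_j\to0$ has a subsequence along which $\|f_{r_j}-g\|_*\to0$ for some admissible $g$.
\end{lemma}
\begin{proof}
By \ref{A2}, $f_r(t)\leq\Lambda t^{-1-\gamma}$ for $t\leq1$ and $f_r(t)\leq\Lambda t^{-1-\sigma}$ for $1\leq t\leq\eps/r$. Moreover,
\[
 \int_{\eps/r}^\infty f_r\,dt=\frac{1}{rf(r)}\int_\eps^\infty f\,dt\leq Cr^\sigma .
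\]
This gives the uniform bound. By Helly's theorem, a subsequence of $f_{r_j}$ converges pointwise to a decreasing function $g$ with $g(1)=1$. It satisfies \ref{A1}, and \ref{A2} with $\eps=1$. Convergence in $\|\cdot\|_*$ follows from the last display and dominated convergence applied to $f_{r_j}\one_{(0,\eps/r_j)}$.
\end{proof}

\subsection{Positivity of the multiplier and compactness}

The next lemma adapts \cite[Lemma 4.3]{BMS}. In the notation of that paper, $m_f(|\xi|)=|\xi|\widehat Q_\rho(\xi)$, up to the convention for the Fourier transform.

\begin{lemma}\label{le:symbol}
For $\phi\in C_c^\infty(\Rn)$ and $\xi\neq0$,
\[
 \widehat{\G_f\phi}(\xi)=\frac{i\xi}{|\xi|}m_f(|\xi|)\widehat\phi(\xi),\qquad m_f(s)=2\int_{\Sn_+}\theta_1\int_0^\infty f(t)\sin(s\theta_1t)\,dt\,d\theta .
\]
Moreover, $m_f>0$ on $(0,\infty)$, and there is $c>0$ such that $m_{f_r}(s)\geq cs^\sigma$ for all $s\geq2$ and $r\leq\eps$.
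\end{lemma}
\begin{proof}
The formula follows from \eqref{eq:G}, since by symmetry
\[
 \int_{\Sn}(e^{it\theta\cdot\xi}-1)\theta\,d\theta=\frac{i\xi}{|\xi|}\int_{\Sn}\theta_1\sin(t|\xi|\theta_1)\,d\theta .
\]
For $a>0$ we pair each positive half-period of the sine with the following negative one:
\[
 \int_0^\infty f(t)\sin(at)\,dt=\sum_{k=0}^\infty\int_{2k\pi/a}^{(2k+1)\pi/a}\Big(f(t)-f\big(t+\tfrac\pi a\big)\Big)\sin(at)\,dt .
\]
All terms are non-negative, and the first is positive because $f(t)\to\infty$ as $t\downarrow0$. Hence $m_f>0$.

Now replace $f$ by $f_r$ and let $a\geq1$. For $t\leq1/(2\Lambda a)$, condition \ref{A2} gives $f_r(t)\geq2f_r(1/a)$, while $f_r(t+\pi/a)\leq f_r(1/a)$. The first term is therefore at least
\[
 f_r(1/a)\int_0^{1/(2\Lambda a)}\sin(at)\,dt\geq\frac{1-\cos(1/(2\Lambda))}{\Lambda}\,a^\sigma .
\]
We conclude by taking $a=s\theta_1$ and integrating over $\{\theta_1\geq1/2\}$.
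\end{proof}

\begin{proposition}\label{pr:compact}
Let $r_j\to0$, let $F_j\subset\Rn$ and set $\mu_j=D_{f_{r_j}}\one_{F_j}$. Assume that $\limsup_j|\mu_j|(B_R)<\infty$ for every $R>0$. Then there are a set $F$ and an admissible $g$ such that, along a subsequence,
\[
 F_j\to F,\qquad\|f_{r_j}-g\|_*\to0,\qquad\mu_j\overset{*}{\rightharpoonup}D_g\one_F\ \text{ locally as measures}.
\]
\end{proposition}
\begin{proof}
Fix $\chi\in C_c^\infty(\Rn)$ with $0\leq\chi\leq1$ and put $v_j=\chi\one_{F_j}$. By \eqref{eq:Leibniz} and Lemma \ref{le:profiles}, the measures $T_j=D_{f_{r_j}}v_j$ have uniformly bounded mass for large $j$. By \eqref{eq:conv} and Lemma \ref{le:symbol}, $\widehat T_j=i\xi|\xi|^{-1}m_{f_{r_j}}(|\xi|)\widehat v_j$.

Let $\beta\in C_c^\infty(\Rn\setminus\{0\})$ be radial, non-negative and equal to $1$ on $\{1\leq|\xi|\leq2\}$. Let $k$ be the Schwartz vector field with $\widehat k=-i\beta\,\xi/|\xi|$, and $k_R=R^nk(R\,\cdot)$. For $R\geq2$, Lemma \ref{le:symbol} and Plancherel's theorem give
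\[
 cR^\sigma\int_{R\leq|\xi|\leq2R}|\widehat v_j|^2\,d\xi\leq\int_{\Rn}\beta(\xi/R)\,m_{f_{r_j}}(|\xi|)\,|\widehat v_j|^2\,d\xi=(2\pi)^n\int_{\Rn}(k_R*T_j)\,v_j\,dx ,
\]
where the convolution includes a scalar product. As $|v_j|\leq1$, the right-hand side is at most $(2\pi)^n\|k\|_{L^1}|T_j|(\Rn)$. Summing over dyadic $R$, we find that $v_j$ is bounded in $H^{\sigma/4}(\Rn)$ for large $j$. The supports lie in a fixed compact set, so $(v_j)$ is precompact in $L^2$.

A diagonal argument yields a subsequence along which $\one_{F_j}$ converges in $L^1_{\rm loc}$ and a.e., necessarily to an indicator function $\one_F$. By Lemma \ref{le:profiles} and \eqref{eq:L1}, we may assume that $\G_{f_{r_j}}\phi\to\G_g\phi$ in $L^1$ for every test function $\phi$. Thus $\mu_j\to D_g\one_F$ as distributions, and the mass bound gives convergence as measures.
\end{proof}

\section{Sets with constant normal}\label{se:rigidity}

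The aim of this section is to prove \eqref{eq:introrigid}. We first use the positivity of the multiplier to reduce the problem to one variable. For the Riesz gradient, this reduction is \cite[Prop.\ 1.8]{CS24}.

\begin{lemma}\label{le:invariance}
Let $f$ be admissible, $u\in L^\infty(\Rn)$ and $e\in\Sn$. If $e\cdot D_fu=0$, then $\partial_eu=0$.
\end{lemma}
\begin{proof}
We use Wiener's theorem in the following form \cite[Th.\ 9.3]{Rud}: if $u\in L^\infty$, $k\in L^1$ and $u*k=0$, then $\supp\widehat u\subset\{\widehat k=0\}$. By \eqref{eq:conv}, it applies to $k=e\cdot\G_f\phi$ for every test function $\phi$. Since $m_f>0$, we obtain $\supp\widehat u\subset e^\perp$.

Let $\zeta$ be a Schwartz function on $\R$ with $\widehat\zeta=1$ near $0$. For every $R>0$ we have $\widehat\zeta(R\,e\cdot\xi)\,\widehat u=\widehat u$, that is,
\[
 u=\frac1R\int_\R u(\cdot-te)\,\zeta(t/R)\,dt .
\]
Hence $\|\partial_eu\|_{L^\infty}\leq R^{-1}\|\zeta'\|_{L^1}\|u\|_{L^\infty}$, and we let $R\to\infty$.
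\end{proof}

The second ingredient is a strong maximum principle for primitives. The propagation of maxima along the support of the kernel, used at the end of its proof, is a classical argument for L\'evy operators.

\begin{lemma}\label{le:maximum}
Let $f$ be admissible, and let $Z:\R\to(-\infty,0]$ be a Lipschitz function that vanishes at some point. If $u(x)=Z'(x_1)$ satisfies $e_1\cdot D_fu\geq0$, then $Z\equiv0$.
\end{lemma}
\begin{proof}
Since $f$ decreases to $0$, there is a non-negative measure $\lambda$ on $(0,\infty)$ with $\lambda((t,\infty))=f(t)$ for a.e.\ $t$. It satisfies $\int\min\{t,t^2\}\,d\lambda\leq2\|f\|_*$. Its support contains arbitrarily small positive numbers, because $f$ is unbounded.

Let $\phi_\delta$ be standard mollifiers on $\Rn$. Then $u*\phi_\delta(x)=Z_\delta'(x_1)$, where $Z_\delta$ is a one-dimensional mollification of $Z$. Set
\[
 A_\delta(s,t)=\int_{\Sn}\big(Z_\delta(s+t\theta_1)-Z_\delta(s)\big)\,d\theta .
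\]
We have $A_\delta(s,0)=0$ and $|\partial_tA_\delta(s,t)|\leq C_\delta\min\{1,t\}$. By \eqref{eq:conv}, \eqref{eq:G} and Fubini's theorem,
\begin{equation}\label{eq:Levy}
 0\leq e_1\cdot\G_f(u*\phi_\delta)(se_1)=\int_0^\infty\partial_tA_\delta(s,t)f(t)\,dt=\int_{(0,\infty)}A_\delta(s,t)\,d\lambda(t),\qquad s\in\R .
\end{equation}

Let $Z(s_0)=0$, and let $s_\delta$ be a global maximum point of $Z_\delta(s)-(s-s_0)^2$. As $Z_\delta\to Z$ uniformly, $s_\delta\to s_0$. Maximality gives
\[
 Z_\delta(s_\delta+t\theta_1)-Z_\delta(s_\delta)\leq2(s_\delta-s_0)t\theta_1+t^2 ,
\]
and the linear term integrates to zero over $\Sn$. Together with the Lipschitz bound, this yields $A_\delta(s_\delta,t)\leq C\min\{t,t^2\}$ with $C$ independent of $\delta$. We may thus apply Fatou's lemma in \eqref{eq:Levy} and obtain
\[
 0\leq\int_{(0,\infty)}\int_{\Sn}Z(s_0+t\theta_1)\,d\theta\,d\lambda(t).
\]
Since $Z$ is continuous and non-positive, $Z(s_0\pm t)=0$ for all $t\in\supp\lambda$. The zero set of $Z$ is therefore invariant under arbitrarily small translations. Being closed and non-empty, it equals $\R$.
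\end{proof}

\begin{theorem}\label{th:rigidity}
Let $f$ be admissible and $\nu\in\Sn$. If $D_f\one_F=\nu\mu$ for a non-negative Radon measure $\mu$ on $\Rn$, then $F=H_\nu^c$ for some $c\in[-\infty,\infty]$.
\end{theorem}
\begin{proof}
We may assume $\nu=e_1$. By Lemma \ref{le:invariance}, $\one_F(x)=w(x_1)$ for some $w:\R\to\{0,1\}$. It suffices to prove that $W(s)=\int_0^sw\,dt$ is convex. Suppose it is not.
\smallskip

\textit{Step 1: A contact point.} There is an interval $[a,b]$ in which $W$ exceeds its chord somewhere. The slope $p$ of the chord lies in $(0,1)$, since for $p\in\{0,1\}$ the function $w$ would be constant a.e.\ in $[a,b]$. The function $W(s)-ps$ attains its maximum over $[a,b]$ at an interior point $s_0$. Hence, for each $s\in\R$ and all sufficiently small $r>0$,
\begin{equation}\label{eq:touch}
 \int_0^sw(s_0+rt)\,dt=\frac{W(s_0+rs)-W(s_0)}{r}\leq ps .
\end{equation}

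\textit{Step 2: Blow-up at the contact point.} Let $r_j\to0$ and $F_j=F_{s_0e_1,r_j}$. By \eqref{eq:scaling}, $D_{f_{r_j}}\one_{F_j}=e_1\mu_j$ with $\mu_j\geq0$. If $\chi\in C_c^\infty(\Rn)$ and $\chi\geq\one_{B_R}$, then
\[
 \mu_j(B_R)\leq\int\chi\,d\mu_j\leq\|\G_{f_{r_j}}\chi\|_{L^1}\leq C(\chi)
\]
by \eqref{eq:L1} and Lemma \ref{le:profiles}. Proposition \ref{pr:compact} provides a limit set $F_0$ and an admissible $g$ with $e_1\cdot D_g\one_{F_0}\geq0$. We have $\one_{F_0}(x)=w_0(x_1)$, where $w_0$ takes values in $\{0,1\}$ and is the $L^1_{\rm loc}$ limit of $w(s_0+r_j\,\cdot)$ along a subsequence.

By \eqref{eq:touch}, $Z(s)=\int_0^sw_0\,dt-ps$ is non-positive, and $Z(0)=0$. As $D_g$ annihilates constants, Lemma \ref{le:maximum} applies with the profile $g$. It gives $w_0=p$ a.e., which contradicts $p\in(0,1)$.
\end{proof}

\section{Structure of the reduced boundary}\label{se:structure}

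In this section we deduce the structure theorem from Theorem \ref{th:rigidity}. The profile $f$ is admissible and $\Omega\subset\Rn$ is open.

\begin{definition}
Assume that $D_f\one_E$ is a Radon measure in $\Omega$. The \emph{reduced boundary} $\F E$ is the set of $x\in\Omega$ in the support of this measure such that
\[
 \nu_E(x)=\lim_{r\downarrow0}\frac{D_f\one_E(B_r(x))}{|D_f\one_E|(B_r(x))}
\]
exists and lies in $\Sn$. As in \cite{CS24}, we call $\Sigma=\F E\cap\partial^*E$ the \emph{effective reduced boundary}.
\end{definition}

By the Besicovitch differentiation theorem, $|D_f\one_E|(\Omega\setminus\F E)=0$ and $D_f\one_E=\nu_E|D_f\one_E|$ in $\Omega$.

\subsection{Approximation by half-spaces}

Let $\eta\in(0,1)$. We say that $E$ is \emph{$\eta$-aligned with $\nu$ at $(x,r)$} if $0<r\leq\eta$, the distribution $D_f\one_E$ is a finite measure in $B_{r/\eta}(x)$, and
\[
 \nu\cdot D_f\one_E(B_t(x))\geq(1-\eta)\,|D_f\one_E|(B_t(x))\qquad\text{for all }0<t\leq r/\eta .
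\]
This property passes from $r$ to all smaller radii. If $x\in\F E$ and $r$ is small, it holds with $\nu=\nu_E(x)$ and with some $\eta=\eta(r)$ that tends to $0$ as $r\downarrow0$.

\begin{lemma}\label{le:sequence}
Let $E^j$ be $\eta_j$-aligned with $\nu$ at $(x_j,r_j)$, where $\eta_j\to0$. Set $F_j=E^j_{x_j,r_j}$ and $\mu_j=D_{f_{r_j}}\one_{F_j}$. Then there are $c\in[-\infty,\infty]$ and an admissible $g$ such that, along a subsequence,
\[
 F_j\to H_\nu^c,\qquad\|f_{r_j}-g\|_*\to0,\qquad|\mu_j|\overset{*}{\rightharpoonup}|D_g\one_{H_\nu^c}|\ \text{ locally}.
\]
\end{lemma}
\begin{proof}
Fix $R>0$ and a radially decreasing $\chi\in C_c^\infty(\Rn)$ with $\chi\geq\one_{B_R}$. The superlevel sets of $\chi$ are balls centred at the origin. For large $j$, the layer-cake formula, \eqref{eq:scaling} and \eqref{eq:L1} therefore give
\[
 (1-\eta_j)|\mu_j|(B_R)\leq\nu\cdot\int\chi\,d\mu_j\leq C(\chi).
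\]
Thus Proposition \ref{pr:compact} applies and yields $F$ and $g$. Write $\mu_j=\nu_j|\mu_j|$ with $|\nu_j|=1$. Then
\[
 \int_{B_R}|\nu_j-\nu|^2\,d|\mu_j|=2\big(|\mu_j|(B_R)-\nu\cdot\mu_j(B_R)\big)\leq2\eta_j|\mu_j|(B_R)\to0 .
\]
Hence $\mu_j-\nu|\mu_j|\to0$ locally in total variation. It follows that $|\mu_j|$ converges to a non-negative measure $\mu$ with $D_g\one_F=\nu\mu$, and we apply Theorem \ref{th:rigidity}.
\end{proof}

It remains to control the position $c$ of the half-space. The point is that zooming in pushes an off-centre hyperplane further away. To express this, we set
\[
 d(x,r)=\frac{|E\cap B_r(x)|}{|B_r|}-\frac12,\qquad b(c)=\frac{|H_\nu^c\cap B_1|}{|B_1|}-\frac12,\qquad\Delta_\nu(x,r)=\frac{|(E_{x,r}\triangle H_\nu)\cap B_1|}{|B_1|}.
\]
The function $b$ is odd and continuous, strictly increasing on $[-1,1]$, and equal to $1/2$ on $[1,\infty]$. It is concave on $[0,1]$, so $|b(c)|\geq|c|/2$ for $|c|\leq1$.

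\begin{lemma}\label{le:flat}
The following statements hold for every set $E$ and $\nu\in\Sn$:
\begin{enumerate}[label=(\roman*)]
\item\label{flat1} For each $\delta>0$ there is $\eta=\eta(n,f,\delta)>0$ such that, if $E$ is $\eta$-aligned with $\nu$ at $(x,r)$, then for some $c\in[-\infty,\infty]$,
\[
 |d(x,r)-b(c)|\leq\delta,\qquad|d(x,r/2)-b(2c)|\leq2^n\delta,\qquad\Delta_\nu(x,r)\leq|b(c)|+\delta .
\]
\item\label{flat2} For each $\beta\in(0,1/2)$ there is $\eta=\eta(n,f,\beta)>0$ such that, if $E$ is $\eta$-aligned with $\nu$ at $(x,r)$, then
\begin{align*}
 \pm d(x,r)\geq\beta&\ \Longrightarrow\ \pm d(x,2^{-k}r)\geq\beta\ \text{ for all }k\in\N,\\
 |d(x,r)|\leq\beta&\ \Longrightarrow\ \Delta_\nu(x,r)\leq3\beta .
\end{align*}
\item\label{flat3} If $r=|x-y|>0$, $\Delta_\nu(x,r)\leq\delta$ and $\Delta_\nu(y,2r)\leq\delta$, then $|(x-y)\cdot\nu|\leq2^{n+2}\delta\,|x-y|$.
\end{enumerate}
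\end{lemma}
\begin{proof}
Part \ref{flat1}. By rotation we may fix $\nu$. Arguing by contradiction with Lemma \ref{le:sequence}, we find $\eta$ such that alignment implies $|(E_{x,r}\triangle H_\nu^c)\cap B_1|\leq\delta|B_1|$ for some $c$. The three inequalities follow.
\smallskip

Part \ref{flat2}. Let $c_0\in(0,1)$ satisfy $b(c_0)=\beta$. Since $b(2c_0)>\beta$, there is $\delta\in(0,\beta)$ such that $b(c)\geq\beta-\delta$ implies $b(2c)\geq\beta+2^n\delta$. Take $\eta$ from \ref{flat1}. Then $d(x,r)\geq\beta$ implies $d(x,r/2)\geq\beta$, and we iterate. The other sign is symmetric. If $|d(x,r)|\leq\beta$, then $\Delta_\nu(x,r)\leq\beta+2\delta\leq3\beta$.
\smallskip

Part \ref{flat3}. The set $\big((x+H_\nu)\triangle(y+H_\nu)\big)\cap B_r(x)$ has measure $|b(c)||B_r|$, where $c=(x-y)\cdot\nu/r$. Comparing both half-spaces with $E$ and using $B_r(x)\subset B_{2r}(y)$, we get $|c|/2\leq|b(c)|\leq(1+2^n)\delta$.
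\end{proof}

\subsection{The structure theorem}

We can now prove the main result. The passage from \ref{str1} to \ref{str2} is a case of Del Nin's theorem \cite{DN}, as noted in \cite{CS24}; we include the short argument.

\begin{theorem}\label{th:structure}
Let $f$ be admissible, and let $D_f\one_E$ be a Radon measure in $\Omega$. Then:
\begin{enumerate}[label=(\roman*)]
\item\label{str1} For every $x\in\F E$, the sets $E_{x,r}$ converge as $r\downarrow0$. The limit is $H_{\nu_E(x)}$ if $x\in\Sigma$, and it is $\emptyset$ or $\Rn$ otherwise.
\item\label{str2} The set $\Sigma$ is covered by countably many $(n-1)$-dimensional Lipschitz graphs.
\item\label{str3} For every $x\in\F E$,
\[
 \lim_{r\downarrow0}\frac{|D_f\one_E|(B_r(x))}{|D_f\one_{H_{e_1}}|(B_r)}=\one_\Sigma(x),
\]
and the denominator is comparable to $h(r)$ for small $r$.
\item\label{str4} We have $|D_f\one_E|(\partial^*E\cap\Omega)=0$ and $\mathcal H^h(\partial^*E\cap\Omega)=0$, where $\mathcal H^h$ is the Hausdorff measure with gauge $h$.
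\end{enumerate}
\end{theorem}
\begin{proof}
Part \ref{str1}. Let $x\in\F E$ and $\nu=\nu_E(x)$. If $d(x,r)\to0$, then $x\in\Sigma$, and Lemma \ref{le:flat} \ref{flat2} gives $\Delta_\nu(x,r)\to0$. By scaling, $E_{x,r}\to H_\nu$.

Otherwise, there is $\beta\in(0,1/2)$ such that, say, $d(x,r)\geq\beta$ for arbitrarily small $r$. By Lemma \ref{le:flat} \ref{flat2}, there is $r_0$ with $d_k:=d(x,2^{-k}r_0)\geq\beta$ for all $k$. Write $\liminf_kd_k=b(c_*)$ with $c_*\in(0,1]$. By Lemma \ref{le:flat} \ref{flat1}, there are $c_k$ such that
\[
 d_k=b(c_k)+o(1),\qquad d_{k+1}=b(2c_k)+o(1).
\]
The first relation gives $\liminf_kc_k\geq c_*$, and the second then gives $b(c_*)\geq b(2c_*)$. This forces $c_*=1$, so $d_k\to1/2$. Therefore $E$ has density $1$ at $x$, which means that $x\notin\Sigma$ and $E_{x,r}\to\Rn$. If $d(x,r)\leq-\beta$ for arbitrarily small $r$, the same argument gives density $0$.
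\smallskip

Part \ref{str2}. For $e$ in a countable dense subset of $\Sn$ and $k\geq1$, let $\Sigma_{e,k}$ be the set of $x\in\Sigma$ with $\Delta_e(x,r)\leq2^{-n-3}$ for all $r\leq1/k$. By \ref{str1}, these sets cover $\Sigma$. By Lemma \ref{le:flat} \ref{flat3}, any $x,y\in\Sigma_{e,k}$ with $|x-y|\leq1/(2k)$ satisfy $|(x-y)\cdot e|\leq|x-y|/2$. Hence every subset of $\Sigma_{e,k}$ of diameter at most $1/(2k)$ lies on a Lipschitz graph over $e^\perp$.
\smallskip

Part \ref{str3}. For any admissible $g$, the distribution $D_g\one_{H_{e_1}}$ is the locally integrable function
\[
 y\mapsto e_1\int_{\Sn_+}\theta_1\int_{|y_1|/\theta_1}^\infty g(t)\,dt\,d\theta .
\]
So it does not charge $\partial B_1$, and $a_g:=|D_g\one_{H_{e_1}}|(B_1)\in(0,\infty)$. Given $r_j\to0$, apply Lemma \ref{le:sequence} to $E$ at $x$ and to $H_{e_1}$ at $0$, along a common subsequence. By \eqref{eq:scaling}, part \ref{str1} and rotation invariance,
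\[
 \frac{|D_f\one_E|(B_{r_j}(x))}{h(r_j)}\to a_g\one_\Sigma(x),\qquad\frac{|D_f\one_{H_{e_1}}|(B_{r_j})}{h(r_j)}\to a_g .
\]
As the original sequence was arbitrary, both claims follow.
\smallskip

Part \ref{str4}. Write $\mu=|D_f\one_E|$. By \ref{A2}, $h(r)\leq Cr^{n-\gamma}$, so \ref{str3} gives $\mu(B_r(x))=o(r^{n-1})$ for $x\in\Sigma$. Since $\Sigma$ is $\sigma$-finite for $\mathcal H^{n-1}$, the standard density estimate \cite[Th.\ 2.56]{AFP} yields $\mu(\Sigma)=0$. As $\mu$ is concentrated on $\F E$, the first claim follows.

Next, let $N_k$ be the set of $x\in\Omega$ with $\limsup_{r\downarrow0}\mu(B_r(x))/h(r)>1/k$. By \ref{str3}, $N_k\cap\F E\subset\Sigma$, so $\mu(N_k)=0$. Given an open set $U$ with $N_k\subset U\subset\Omega$, Vitali's lemma covers $N_k$ by arbitrarily small balls $B_{5r_i}(x_i)$ such that the $B_{r_i}(x_i)\subset U$ are disjoint and $h(r_i)\leq k\mu(B_{r_i}(x_i))$. Then $\sum_ih(5r_i)\leq5^{n+1}k\mu(U)$, and hence $\mathcal H^h(N_k)=0$.

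Finally, let $x\in\Omega\setminus\bigcup_kN_k$. By \eqref{eq:scaling}, $|D_{f_r}\one_{E_{x,r}}|(B_R)\to0$ for every $R$. Proposition \ref{pr:compact} and Lemma \ref{le:invariance} show that every sequence of blow-ups at $x$ has a subsequence converging to $\emptyset$ or $\Rn$. Thus $|d(x,r)|\to1/2$. Since $d(x,\cdot)$ is continuous, $x\notin\partial^*E$.
\end{proof}

\begin{example}
Consider the Riesz gradient, for which $h(r)=r^{n-\alpha}$.
\begin{enumerate}[label=(\alph*)]
\item For $E=H_\nu$ we have $\F E=\Rn$ and $\Sigma=\nu^\perp$. Hence all three limits in \ref{str1} occur.
\item By \ref{str3}, the limit of $r^{\alpha-n}|D^\alpha\one_E|(B_r(x))$ exists at every $x\in\F E$. It is a positive constant depending only on $n$ and $\alpha$ for $x\in\Sigma$, and zero otherwise.
\item Part \ref{str4} gives $\mathcal H^{n-\alpha}(\partial^*E\cap\Omega)=0$. For $\one_E\in W^{\alpha,1}(\Rn)$, this is due to Ponce \& Spector \cite{PS}.
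\end{enumerate}
\end{example}

\subsection{Regularity from the normal}

When the normal is controlled in a whole neighbourhood, Lemma \ref{le:flat} applies at all nearby centres at once.

\begin{theorem}\label{th:regularity}
Let $f$ be admissible, and let $D_f\one_E$ be a Radon measure in $\Omega$.
\begin{enumerate}[label=(\roman*)]
\item\label{reg1} For each $L\in(0,1)$ there is $\eta=\eta(n,f,L)>0$ with the following property. If $e\in\Sn$ and $\nu_E\cdot e\geq1-\eta$ holds $|D_f\one_E|$-a.e.\ near $x_0\in\partial E\cap\Omega$, then, near $x_0$, the set $E$ is the epigraph in the direction $e$ of an $L$-Lipschitz function.
\item\label{reg2} If $\nu_E$ agrees $|D_f\one_E|$-a.e.\ with a map $\nu:\Omega\to\Sn$ that is continuous at every point of $\partial E\cap\Omega$, then $\partial E\cap\Omega$ is a $C^1$ hypersurface with inner normal $\nu$.
\end{enumerate}
\end{theorem}
\begin{proof}
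Part \ref{reg1}. Let $\beta>0$ be small, depending on $n$ and $L$, and take $\eta$ from Lemma \ref{le:flat} \ref{flat2}. There is $r_0>0$ such that $E$ is $\eta$-aligned with $e$ at $(x,r)$ for all $x\in B_{r_0}(x_0)$ and $r\leq4r_0$.

Suppose that $d(x,r)>\beta$ for such a pair. Then $d(y,r)>\beta$ for all $y$ near $x$, and by Lemma \ref{le:flat} \ref{flat2} none of these $y$ is a point of density $0$. So $E$ has full measure near $x$, and $x\notin\partial E$. The case $d(x,r)<-\beta$ is symmetric. Consequently,
\begin{equation}\label{eq:allscales}
 \Delta_e(x,r)\leq3\beta\qquad\text{for all }x\in\partial E\cap B_{r_0}(x_0)\text{ and }r\leq4r_0 .
\end{equation}
For small $\beta$, Lemma \ref{le:flat} \ref{flat3} shows that $\partial E\cap B_{r_0}(x_0)$ is contained in the graph of an $L$-Lipschitz function over $e^\perp$. This graph passes through $x_0$. It divides the cylinder centred at $x_0$ with axis $e$, radius $r_0/2$ and half-height $r_0/2$ into two connected open sets. Neither meets $\partial E$, so $\one_E$ is a.e.\ constant on each. They contain the respective parts of the cone $\{|(y-x_0)\cdot e|>|y-x_0|/\sqrt2\}$ inside $B_{r_0/2}(x_0)$. For small $\beta$, \eqref{eq:allscales} at $x_0$ thus forces the constant to be $1$ above the graph and $0$ below it.
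\smallskip

Part \ref{reg2}. We can apply \ref{reg1} at each $x\in\partial E\cap\Omega$ with $e=\nu(x)$ and arbitrarily small $L$. Hence $\partial E\cap\Omega$ is locally a Lipschitz graph, and $(y-x)\cdot\nu(x)=o(|y-x|)$ as $y\to x$ in $\partial E$. The graph is therefore differentiable everywhere, with the continuous normal $\nu$.
\end{proof}

\section{Products and compositions}\label{se:product}

In this section we take $f(t)=t^{-1-\alpha}$ with $\alpha\in(0,1)$, and write $D^\alpha=D_f$ and $\G=\G_f$. We show that no continuous non-affine map preserves the class of bounded functions of finite fractional variation.

\subsection{Construction on the line}

Let $n=1$, so that
\[
 \G u(x)=\int_0^\infty\frac{u(x+t)-u(x-t)}{t^{1+\alpha}}\,dt .
\]
The multiplier of $\G$ is a positive multiple of $i\sgn(\xi)|\xi|^\alpha$. Its reciprocal is the Fourier transform of $V(x)=c_\alpha\sgn(x)|x|^{\alpha-1}$ for some $c_\alpha>0$. The fundamental theorem of calculus \cite{SS,CS19} states that $V*\G\zeta=\zeta$ for $\zeta\in C_c^\infty(\R)$. If $\phi$ is bounded with compact support, then $V*\phi$ is continuous and vanishes at infinity, and Fubini's theorem gives
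\begin{equation}\label{eq:FTC}
 D^\alpha(V*\phi)=\phi .
\end{equation}
Our building block is $P=V*\frac12\one_{[-1,1]}$. It is odd, positive on $(0,\infty)$, and convex and decreasing on $[1,\infty)$.

\begin{lemma}\label{le:block}
There is $\zeta\in C_c^\infty((1,\infty))$ with $|\zeta|\leq1$ such that
\[
 \int_\R\G\zeta\,dx=\int_\R P\,\G\zeta\,dx=0,\qquad\int_\R P^2\,\G\zeta\,dx\neq0 .
\]
\end{lemma}
\begin{proof}
The two equalities hold for every $\zeta\in C_c^\infty((1,\infty))$, the second by \eqref{eq:FTC}. On $(1,\infty)$ the function $P$ is smooth, so there $\G P=0$ and $D^\alpha(P^2)$ is the continuous function $\G(P^2)$. It suffices to show that the latter is negative for large $x$. Subtracting $2P(x)\G P(x)=0$, we get
\[
 \G(P^2)(x)=\int_0^\infty\frac{(P(x+t)-P(x))^2-(P(x-t)-P(x))^2}{t^{1+\alpha}}\,dt .
\]
The integrand is non-positive for $t\leq x-1$, by convexity and monotonicity. It is also non-positive for $t\geq x$, because then $P(x-t)\leq0\leq P(x+t)\leq P(x)$. Therefore
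\[
 x^{1+\alpha}\G(P^2)(x)\leq\int_0^1\big[P(x)^2-(P(y)-P(x))^2\big]\Big(\frac{x}{x-y}\Big)^{1+\alpha}dy ,
\]
and the right-hand side tends to $-\int_0^1P^2\,dy<0$ as $x\to\infty$.
\end{proof}

\begin{proposition}\label{pr:line}
Let $\Psi\in C^\infty(\R)$ with $\Psi''(0)\neq0$, and let $\delta,M>0$. Then there is a non-negative step function $\phi$ supported in $[0,1]$ such that
\[
 \|\phi\|_{L^1}\leq\delta,\qquad\|V*\phi\|_{L^\infty}\leq\delta,\qquad|D^\alpha\Psi(V*\phi)|((0,1))>M .
\]
\end{proposition}
\begin{proof}
We may decrease $\delta$ so that $\Psi''\neq0$ on $[-\delta,\delta]$. Put $B=\|P\|_{L^\infty}$. By Taylor's formula and Lemma \ref{le:block}, there are $a>0$ and $\tau_0\in(0,\delta/(4B))$ such that
\begin{equation}\label{eq:Taylor}
 \Big|\int_\R\Psi(y+\tau P)\,\G\zeta\,dx\Big|\geq2a\tau^2,\qquad|y|\leq\delta,\quad0<\tau\leq\tau_0 .
\end{equation}
Choose $m\in(0,\delta]$ so that $\phi_0=m\one_{[0,1]}$ satisfies $\|V*\phi_0\|_{L^\infty}\leq\delta/8$. Let $\mathcal A$ be the class of non-negative step functions $\phi$ supported in $[0,1]$ with $\int\phi=m$ and $\|V*\phi\|_{L^\infty}<\delta$. For $\phi\in\mathcal A$ set
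\[
 \mathcal E(\phi)=\int_\R(V*\phi)^2\phi\,dx,\qquad\mathcal J(\phi)=|D^\alpha\Psi(V*\phi)|\big((0,1)\setminus\supp\phi\big).
\]
Fix $\tau\in(0,\tau_0]$. We claim that for every $\phi\in\mathcal A$ with $\mathcal E(\phi)\leq m\delta^2/32$ and $\mathcal J(\phi)<\infty$ there is $\tilde\phi\in\mathcal A$ with
\begin{equation}\label{eq:claim}
 \mathcal E(\tilde\phi)\leq\mathcal E(\phi)+2B^2m\tau^2,\qquad\mathcal J(\tilde\phi)\geq\mathcal J(\phi)+\tfrac12am\tau .
\end{equation}

\textit{Step 1: Concentration of the mass.} Let $w=V*\phi$. Divide $\{\phi>0\}$ into finitely many intervals on each of which $\phi$ is constant and $w$ oscillates by at most $\delta/4$. Call an interval \emph{active} if $|w|\leq\delta/2$ on it. On the other intervals $|w|>\delta/4$, so they carry mass at most $16\,\mathcal E(\phi)/\delta^2\leq m/2$.

Split each active interval into $k$ cells of equal length. For a cell $I$ with centre $x_I$, let $m_I=\int_I\phi$ and define $\ell_I$ by $\tau\ell_I^{1-\alpha}=m_I$. Then $m/2\leq\sum_Im_I\leq m$. As $k\to\infty$, both $|I|$ and $m_I$ are comparable to $1/k$, while $\ell_I=o(1/k)$. Here and below, constants may depend on $\phi$ and $\tau$, but not on $k$ or $I$. For large $k$, let
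\[
 \phi_k=\phi+\sum_I\beta_I,\qquad\beta_I=\frac{m_I}{2\ell_I}\one_{[x_I-\ell_I,x_I+\ell_I]}-\phi\one_I,\qquad w_k=V*\phi_k .
\]
Then $\phi_k$ is a non-negative step function of mass $m$, and $\supp\phi_k\subset\supp\phi$. We show that, uniformly in $x$,
\begin{equation}\label{eq:wk}
 w_k(x)=w(x)+\sum_I\one_I(x)\,\tau P\Big(\frac{x-x_I}{\ell_I}\Big)+O(k^{-\alpha}).
\end{equation}
Since $\int\beta_I=0$, we have $|V*\beta_I(x)|\leq Ck^{-2}|x-x_I|^{\alpha-2}$ when $|x-x_I|\geq|I|$. The centres are separated by at least a constant times $1/k$, so these cells contribute $O(k^{-\alpha})$ in total. The number of remaining cells is bounded. For each of them,
\[
 V*\beta_I(x)=\tau P\Big(\frac{x-x_I}{\ell_I}\Big)-V*(\phi\one_I)(x).
\]
The last term is $O(k^{-\alpha})$. If $x\notin I$, the first term is $O(m_I|I|^{\alpha-1})=O(k^{-\alpha})$ as well. This proves \eqref{eq:wk}.
\smallskip

\textit{Step 2: The cost is quadratic in $\tau$.} By \eqref{eq:wk}, $|w_k|\leq3\delta/4+o(1)$ on the cells and $|w_k|\leq\|w\|_{L^\infty}+o(1)$ elsewhere. So $\phi_k\in\mathcal A$ for large $k$. Since $P$ is odd and $w$ is uniformly continuous,
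\[
 \int_Iw_k^2\phi_k\,dx=m_I\Big(\frac12\int_{-1}^1\big(w(x_I)+\tau P(y)\big)^2dy+o(1)\Big)\leq\int_Iw^2\phi\,dx+m_I\big(B^2\tau^2+o(1)\big).
\]
Outside the cells, $\phi_k=\phi$ and $w_k\to w$ uniformly. Hence $\limsup_k\mathcal E(\phi_k)\leq\mathcal E(\phi)+B^2m\tau^2$.
\smallskip

\textit{Step 3: The gain is linear in $\tau$.} As $P$ vanishes at infinity and $\ell_I/|I|\to0$, \eqref{eq:wk} shows that $w_k\to w$ boundedly and in measure. By lower semicontinuity,
\[
 \liminf_{k\to\infty}|D^\alpha\Psi(w_k)|\big((0,1)\setminus\supp\phi\big)\geq\mathcal J(\phi).
\]
For large $k$, the function $\zeta_I=\zeta((\cdot-x_I)/\ell_I)$ is supported in the interior of $I$ and away from $\supp\phi_k$. Moreover, $w_k(x_I+\ell_Iy)-w(x_I)-\tau P(y)\to0$, uniformly in $I$ and locally uniformly in $y$. Since $\G\zeta\in L^1(\R)$, scaling and \eqref{eq:Taylor} give
\[
 |\langle D^\alpha\Psi(w_k),\zeta_I\rangle|=\ell_I^{1-\alpha}\Big|\int_\R\Psi\big(w_k(x_I+\ell_Iy)\big)\G\zeta(y)\,dy\Big|\geq\frac{m_I}{\tau}\big(2a\tau^2-o(1)\big).
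\]
The interiors of the cells are disjoint from each other and from $(0,1)\setminus\supp\phi$. Adding all contributions, we find $\liminf_k\mathcal J(\phi_k)\geq\mathcal J(\phi)+am\tau$. Thus \eqref{eq:claim} holds with $\tilde\phi=\phi_k$ for large $k$.
\smallskip

\textit{Step 4: Conclusion.} We have $\mathcal E(\phi_0)\leq m\delta^2/64$. Starting from $\phi_0$, we can therefore apply \eqref{eq:claim} at least $N=\lfloor\delta^2/(128B^2\tau^2)\rfloor$ times, unless $\mathcal J$ becomes infinite earlier, in which case we are done. The result is a function $\phi\in\mathcal A$ with $\mathcal J(\phi)\geq Nam\tau/2$. This exceeds $M$ if $\tau$ is small enough.
\end{proof}

\subsection{Failure of the product and chain rules}

We transfer the construction to $\Rn$ by means of the splitting formula (cf.\ \cite[Prop.\ 1.9]{CS24}). If $U(x)=w(x_1)$ with $w\in L^\infty(\R)$, then
\begin{equation}\label{eq:split}
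 D^\alpha U=\kappa\,e_1\,(D^\alpha w)\otimes\mathcal L^{n-1},\qquad\kappa=\int_{\Sn_+}\theta_1^{1+\alpha}\,d\theta .
\end{equation}
For mollifications of $w$ this is the substitution $t\mapsto t/|\theta_1|$ in \eqref{eq:G}, and the general case follows by passing to the limit.

\begin{theorem}\label{th:product}
Let $n\geq1$, $\alpha\in(0,1)$, and let $\Phi:\R\to\R$ be continuous and not affine. Then there is $u\in C_c(\Rn)$ with $D^\alpha u\in L^1(\Rn,\Rn)$ such that $D^\alpha(\Phi\circ u)$ is not a Radon measure in any neighbourhood of the origin.
\end{theorem}
\begin{proof}
\textit{Step 1: Removing the smoothness.} There is $y_0\in\R$ such that $\Phi$ is not affine in any neighbourhood of $y_0$. Let $\delta,M>0$. Since $\Phi''\neq0$ as a distribution on $(y_0-\delta,y_0+\delta)$, there is a probability density $\psi\in C_c^\infty((-\delta,\delta))$ with $\int\Phi(y_0+z)\psi''(z)\,dz\neq0$. The smooth function
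\[
 \Psi(y)=\int_\R\Phi(y_0+z+y)\,\psi(z)\,dz
\]
then satisfies $\Psi''(0)\neq0$. Take $\phi$ from Proposition \ref{pr:line}, and $\zeta_0\in C_c^\infty((0,1))$ with $|\zeta_0|\leq1$ and $\int\Psi(V*\phi)\G\zeta_0\,dx>M$. By Fubini's theorem, the same inequality holds with $\Phi(y_0+z+V*\phi)$ in place of $\Psi(V*\phi)$, for some $|z|<\delta$. Thus the continuous function $w=z+V*\phi$ satisfies
\begin{equation}\label{eq:w}
 \|w\|_{L^\infty}\leq2\delta,\qquad\|D^\alpha w\|_{L^1}\leq\delta,\qquad|D^\alpha\Phi(y_0+w)|((0,1))>M .
\end{equation}

\textit{Step 2: Gluing.} Fix $\chi\in C_c^\infty((-2,3)^n)$ with $0\leq\chi\leq1$ and $\chi=1$ on $(-1,2)^n$, and $\chi_0\in C_c^\infty(\Rn)$ with $\chi_0=1$ on $B_1$. Choose pairwise disjoint cubes $p_j+\ell_j(-2,3)^n\subset B_1$ with $p_j\to0$ and $\ell_j\to0$. Let $w_j$ satisfy \eqref{eq:w} with $\delta=2^{-j}$ and $M=j\ell_j^{\alpha-n}$. Define
\[
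 v_j(x)=\chi(x)w_j(x_1),\qquad u=y_0\chi_0+\sum_{j=1}^\infty v_j\Big(\frac{\cdot-p_j}{\ell_j}\Big).
\]
The series converges uniformly, so $u\in C_c(\Rn)$. By \eqref{eq:split} and \eqref{eq:Leibniz}, $\|D^\alpha v_j\|_{L^1}\leq C2^{-j}$. Rescaling multiplies this norm by $\ell_j^{n-\alpha}\leq1$, and hence $D^\alpha u\in L^1$.

The functions
\[
 U_j(x)=\Phi\big(u(p_j+\ell_jx)\big)-\Phi\big(y_0+w_j(x_1)\big)
\]
are uniformly bounded and vanish on $(-1,2)^n$. So $|D^\alpha U_j|((0,1)^n)\leq C$ by \eqref{eq:G}. With \eqref{eq:split} and \eqref{eq:w}, we conclude that
\[
 |D^\alpha(\Phi\circ u)|\big(p_j+\ell_j(0,1)^n\big)\geq\ell_j^{n-\alpha}\big(\kappa j\ell_j^{\alpha-n}-C\big)\to\infty .
\]
As these cubes shrink to the origin, the proof is complete.
\end{proof}

\begin{example}
We record three consequences of Theorem \ref{th:product}.
\begin{enumerate}[label=(\alph*)]
\item Taking $\Phi(t)=t^2$, we see that $BV^\alpha(\Rn)\cap L^\infty(\Rn)$ is not an algebra. By \cite[Th.\ 1.3]{CS24}, the remainder $D^\alpha_{\rm NL}(u,u)$ in the fractional Leibniz rule need not exist as a measure, even for continuous $u$ with compact support and integrable fractional gradient.
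\item Taking $\Phi(t)=|t|$, we see that $BV^\alpha(\Rn)$ is not a lattice. This extends the one-dimensional example of \cite{CS23} to all dimensions and to continuous functions.
\item If $f$ is admissible and $f(t)-t^{-1-\alpha}$ is integrable on $(0,\infty)$, then $D_f-D^\alpha$ is the convolution with an integrable kernel. Theorem \ref{th:product} therefore holds for $D_f$ too, and in particular for fractional gradients with finite horizon.
\end{enumerate}
\end{example}

\end{document}
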